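\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\U}{\mathbb U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Theta characteristics and analytic torsion]
{$K3$ surfaces with involution, theta characteristics, and equivariant
analytic torsion: a short proof of the Ma--Yoshikawa formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Yoshikawa expressed the holomorphic torsion invariant of $K3$ surfaces
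with involution through a Borcherds product and a Siegel modular form. We give
a short proof of their formula that uses no projective model of the surfaces
or of their fixed curves. It rests on a parametrization of the theta
characteristics of the fixed curve by the characteristic vectors of the
anti-invariant lattice.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Yoshikawa \cite{Y04} used equivariant analytic torsion to attach a real number
to every $K3$ surface with anti-symplectic involution. Ma and Yoshikawa
\cite{MY} found a closed formula for this number on each component of the
moduli space. The aim of this paper is to give a simpler proof of their
formula. We begin with its statement.

Let $(X,\iota)$ be a $2$-elementary $K3$ surface, that is, a $K3$ surface with
an anti-symplectic involution. Its \emph{type} is the invariant part $M$ of
$H^2(X,\Z)$, a primitive $2$-elementary Lorentzian sublattice of the $K3$
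lattice $\mathbb L_{K3}$. Nikulin \cite{N83} showed that there are $75$ types.
They are distinguished by the rank $r$, the length $l$ of the discriminant
group, and the parity $\delta\in\{0,1\}$ of the discriminant form. Put
$$
\Lambda=M^\perp,\qquad g=(22-r-l)/2,\qquad k=(r-l)/2.
$$
For the \emph{exceptional} type $(r,l,\delta)=(10,10,0)$ the fixed locus
$X^\iota$ is empty. Otherwise it is a smooth curve of total genus $g$ with
$k+1$ components. The moduli space of pairs of type $M$ is
$\mathcal M^0_\Lambda=(\Omega_\Lambda\setminus\cD_\Lambda)/O^+(\Lambda)$, where
$\Omega_\Lambda$ is a domain of type IV of dimension $20-r$ and $\cD_\Lambda$
is the discriminant divisor. Yoshikawa's invariant is the function on
$\mathcal M^0_\Lambda$ given by
$$
\tau_M(X,\iota)={\rm Vol}(X,\omega)^{\frac{14-r}{4}}\,
\tau_{\Z_2}(X,\omega)(\iota)\,
{\rm Vol}(X^\iota,\omega|_{X^\iota})\,\tau(X^\iota,\omega|_{X^\iota}).
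$$
Here $\omega$ is any $\iota$-invariant Ricci-flat K\"ahler form,
$\tau_{\Z_2}$ and $\tau$ are the equivariant and the ordinary analytic torsion,
and the last two factors are products over the components of $X^\iota$.

Two kinds of modular forms enter the formula. Let $\rho_\Lambda$ be the Weil
representation on the group ring of $A_\Lambda=\Lambda^\vee/\Lambda$, with
standard basis $\{\e_\xi\}$. With $q=e^{2\pi i\tau}$, set
$$
\phi_\Lambda=\frac{\eta(2\tau)^8}{\eta(\tau)^8\eta(4\tau)^8}
\Bigl(\sum_{n\in\Z}q^{n^2}\Bigr)^{r-10},\qquad
F_\Lambda=\sum_{\gamma\in\widetilde\Gamma_0(4)\backslash{\rm Mp}_2(\Z)}
\phi_\Lambda|_\gamma\,\rho_\Lambda(\gamma^{-1})\e_0.
$$
When $(r,\delta)=(10,0)$ or $(2,0)$, a correction term is needed. With
$h(\tau)=\eta(\tau)^{-8}\eta(2\tau)^{-8}$, it is
$$
f_\Lambda=
\begin{cases}
F_\Lambda&(r=10),\\
E_4/\eta^{24}&(M\cong\U),\\
h(\tau)\e_0+8\sum_{\xi}
\{h(\frac\tau2)+(-1)^{\xi^2}h(\frac{\tau+1}2)\}\e_\xi&(M\cong\U(2)).
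\end{cases}
$$
Here $\U$ is the hyperbolic plane, and the last form is induced from
$\Gamma_0(2)$ as in \cite[Th.\,6.2]{Sch}. We write $\Psi_\Lambda(\cdot,F)$ for
the Borcherds lift of a form $F$ of type $\rho_\Lambda$. If the coefficients of
$F$ are only rational, its Petersson norm means
$\|\Psi_\Lambda(\cdot,\ell F)\|^{1/\ell}$ for sufficiently divisible $\ell$.

On the Siegel side, the period of $X^\iota$ defines the Torelli map
$J_M\colon\mathcal M^0_\Lambda\to\cA_g$, and the even theta constants
$\theta_m$ define the Siegel modular forms
$$
\chi_g^8=\prod_{m\text{ even}}\theta_m^8,\qquad
\Upsilon_g=\chi_g^8\sum_{m\text{ even}}\theta_m^{-8}.
$$
By convention $\chi_0=1$, and $J_M^*\|\Upsilon_g\|=1$ for the exceptional type.

\begin{theorem}[Ma--Yoshikawa]\label{thm:main}
For every type $M$ there is a constant $C_M>0$ such that the following holds on
$\mathcal M^0_\Lambda$.
\begin{itemize}
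\item[(1)] If $(r,\delta)\ne(2,0),(10,0)$, then
$$
\tau_M^{-2^g(2^g+1)}
=C_M\,\|\Psi_\Lambda(\cdot,2^{g-1}F_\Lambda)\|\cdot J_M^*\|\chi_g^8\|.
$$
\item[(2)] If $(r,\delta)=(2,0)$ or $(10,0)$, then
$$
\tau_M^{-(2^g-1)(2^g+2)}
=C_M\,\|\Psi_\Lambda(\cdot,2^{g-1}F_\Lambda+f_\Lambda)\|\cdot
J_M^*\|\Upsilon_g\|.
$$
\end{itemize}
\end{theorem}

Where a pole of the first factor meets a zero of the second, the product is
extended by continuity. In \cite[Th.\,0.1]{MY} the symbol $f_\Lambda$ also
appears in (1). It has to be read as $0$ there, which is the form proved in
\cite[Sects.\,8, 9.1]{MY}.

The automorphy of $\tau_M$ and the exceptional case go back to \cite{Y04}, and
(1) was obtained for $r\ge10$ in \cite{Y13}. To our knowledge, \cite{MY}
contains the only earlier proof of the whole theorem. Its main work is to find
where the even theta constants of $X^\iota$ vanish. This is done series by
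series, by means of del Pezzo surfaces and quadrics of rank $3$, hyperelliptic
linear systems, trigonal curves, geometric invariant theory, and equations of
the hyperelliptic locus in genus $4$ and $5$.

We replace this analysis by one statement, valid for all non-exceptional types
(Propositions~\ref{prop:dictionary} and \ref{prop:RR}). Call
$\lambda\in\Lambda^\vee$ \emph{characteristic} if
$\langle\lambda,y\rangle\equiv y^2\bmod\Z$ for all $y\in\Lambda^\vee$.

\begin{theorem}\label{thm:theta}
Assume $X^\iota\neq\emptyset$. There is a canonical bijection
$\lambda\mapsto\kappa_\lambda$ from the characteristic vectors modulo
$2\Lambda^\vee$ to the theta characteristics of $X^\iota$. If $\lambda$ is of
Hodge type $(1,1)$, then
$$
h^0(\kappa_\lambda)-\Bigl(\frac{\lambda^2}{2}+\frac{18-r}{4}\Bigr)
\in2\Z_{\ge0}.
$$
\end{theorem}

This also explains the two cases of Theorem~\ref{thm:main}. The zero vector is
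characteristic exactly when $\delta=0$, and $(18-r)/4$ is a positive even
integer exactly when $r=2$ or $10$.

The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item[(a)] For $g\ge2$, the group $O^+(\Lambda)$ permutes the even theta
characteristics other than $\kappa_0$ transitively. Hence the Siegel factor is
not identically zero.
\item[(b)] If $\lambda^2=(r-10)/2$, then $\kappa_\lambda$ is even and effective
on the hyperplane $\lambda^\perp$. This leads to a lower bound for the divisor
of the Siegel factor.
\item[(c)] By the Koecher principle, with poles allowed on a family of disjoint
hyperplanes, this bound implies the formula.
\end{itemize}
We never have to show that the theta constants have no further zeros. That
comes out at the end (Corollary~\ref{cor:divisor}).

From Yoshikawa's papers we quote the automorphy of $\tau_M$, the behavior of
$J_M$ on $\cD_\Lambda$, and the Fourier expansion of $F_\Lambda$. Our argument
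then covers the $67$ types with $r\le17$. The remaining eight have moduli spaces
of dimension at most $2$, and for them we rely on \cite[Th.\,0.1]{Y13}, as
\cite{MY} does. No result of \cite{MY} is used.

Several ideas are borrowed. The comparison of divisors by the Koecher principle
is the strategy of \cite{Y13} and \cite{MY}. The induction on $k$ in step (b),
and the treatment of $\U$ through the type of rank $1$, are ideas of \cite{MY}.
The class $\lambda+[X^\iota]/2$, from which we build $\kappa_\lambda$, occurs in
\cite[Sect.\,6]{MY} as the class of an elliptic curve constructed from a
vanishing theta constant; we use it in the opposite direction. For plane
sextics, a lattice description of theta characteristics is given by van Geemen
\cite{vG}. The spheres in Section~\ref{sect:K3} are a standard device in the
topology of involutions (cf.\ \cite{Ar}, \cite{DIK}), and the parity argument is
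in the spirit of \cite{At}, \cite{Mu}. The use of monodromy in (a) is classical
(cf.\ \cite{Be} for plane curves). The form of the Koecher principle in (c) is
due to Looijenga \cite{Lo}, and we follow the proof of Wang and Williams
\cite{WW}.

Sections~\ref{sect:lattice} and \ref{sect:domain} contain preliminaries.
Theorem~\ref{thm:theta} is proved in Section~\ref{sect:K3} and applied to
families in Section~\ref{sect:Torelli}. Steps (a) and (b) are carried out in
Section~\ref{sect:thetanull}, and step (c) in Section~\ref{sect:structure}.
Until the final proof we assume $r\le17$.

\section{Lattices}\label{sect:lattice}

The lattice $\Lambda$ is even and $2$-elementary of signature $(2,20-r)$, and it
has the same invariants $l,\delta$ as $M$. We use the following results of
Nikulin \cite[Ths.\,3.6.2, 3.6.3, Cor.\,1.13.5]{N80} on an indefinite even
$2$-elementary lattice. It is determined by its signature, $l$ and $\delta$.
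Every automorphism of its discriminant form comes from an isometry. It has $\U$
as an orthogonal summand if its rank is at least $l+3$. The second result,
applied to $M$, shows that every isometry of $\Lambda$ extends to
$\mathbb L_{K3}$; for $r=1$ this is clear.

The characteristic vectors form a coset $\mathbf 1_\Lambda$ of $\Lambda$ in
$\Lambda^\vee$, which equals $\Lambda$ if and only if $\delta=0$. Since
$2\Lambda^\vee\subset\Lambda$, we can define
$$
V_\Lambda:=\Lambda/2\Lambda^\vee,\qquad
S_\Lambda:=\mathbf 1_\Lambda/2\Lambda^\vee\subset\Lambda^\vee/2\Lambda^\vee.
$$
The form $\langle\cdot,\cdot\rangle\bmod2$ makes $V_\Lambda$ a symplectic space
over $\mathbf F_2$ of dimension $22-r-l=2g$. The set $S_\Lambda$ is an affine
space over $V_\Lambda$.

\begin{lemma}\label{lem:orbits}
If $g\ge2$, then $O^+(\Lambda)$ has at most two orbits on
$S_\Lambda\setminus\{0\}$.
\end{lemma}

\begin{proof}
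Write $\Lambda=\U\oplus\Lambda_1$, let $\mathfrak e,\mathfrak f$ be a hyperbolic
basis of $\U$, and fix $\mu_0\in\mathbf 1_{\Lambda_1}$. The group $O^+(\Lambda)$
contains the reflection exchanging $\mathfrak e$ and $\mathfrak f$. For each
$x\in\Lambda_1$ it also contains the Eichler transvection
$$
T_x(m\mathfrak e+n\mathfrak f+\mu)
=(m-\langle\mu,x\rangle-nx^2/2)\,\mathfrak e+n\mathfrak f+(\mu+nx).
$$
Let $m\mathfrak e+n\mathfrak f+\mu$ be characteristic and not in
$2\Lambda^\vee$. If $m$ and $n$ are even, then $\mu\notin2\Lambda_1^\vee$, so
some $T_x$ makes $m$ odd. Using the reflection, we may thus assume that $n$ is
odd. Then $T_{\mu_0-\mu}$ carries the vector to $\mathfrak f+\mu_0$ or
$\mathfrak e+\mathfrak f+\mu_0$ modulo $2\Lambda^\vee$.
\end{proof}

For $r\le8$, let $R_\Lambda$ be the set of characteristic vectors of norm
$(r-10)/2$ that are primitive in $\Lambda^\vee$. For $r\ge9$, put
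$R_\Lambda:=\emptyset$. A \emph{root} is a vector $d\in\Lambda$ with $d^2=-2$.
We call it \emph{special} if $d/2$ is characteristic.

\begin{lemma}\label{lem:vectors}
Let $r\le9$, and let $\lambda$ be characteristic with $\lambda^2=(r-10)/2$.
\begin{itemize}
\item[(1)] If $\lambda\notin R_\Lambda$, then either $r\in\{1,9\}$ and $\lambda$
is proportional to a special root, or $M\cong\U(2)$ and $\lambda=2\mu$ with
$\mu\in\Lambda^\vee$, $\mu^2=-1$.
\item[(2)] If $\lambda\in R_\Lambda$ is proportional to a root, then
$(r,\delta)=(6,0)$ and $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $r=9$, then $2\lambda$ is a special root. Otherwise $\lambda=n\mu$ with
$\mu\in\Lambda^\vee$ and $n\ge2$. Since $2\mu^2\in\Z$, the square $n^2$ divides
$10-r$. If $n=3$, then $r=1$ and $2\mu$ is a special root. If $n=2$, then
$\lambda\in\Lambda$, so $\delta=0$ and $\mu^2\in\Z$. This forces $r=2$ and
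$\mu^2=-1$. Hence $\Lambda$ is not unimodular, and $M\cong\U(2)$.

(2) By primitivity, $\lambda=d$ or $d/2$ for a root $d$, and the latter would
give $r=9$. So $\lambda=d$ and $(r,\delta)=(6,0)$. If $k=0$, then $M(1/2)$ would
be even unimodular of signature $(1,5)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $r\le8$ and $k\ge1$. Put $\Lambda':=\Lambda\oplus\Z d$ with $d^2=-2$. Then
$\Lambda'\cong(M')^\perp$ for a type $M'$ with invariants $(r-1,l+1,1)$, for
which $(g,k)$ becomes $(g,k-1)$. If $\lambda\in R_\Lambda$, then
$\lambda\pm d/2\in R_{\Lambda'}$.
\end{lemma}

\begin{proof}
By the list of types in \cite{N83}, the pair $(r-1,l+1)$ is one of $(5,3)$,
$(6,4)$, $(7,3)$, $(7,5)$, or $(j,j)$ with $1\le j\le7$. Each of these occurs in
the list with $\delta=1$. The isometry follows by comparing invariants. The last
assertion is clear from $(\Lambda')^\vee=\Lambda^\vee\oplus\Z(d/2)$.
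\end{proof}

\section{Domains of type IV and the Koecher principle}\label{sect:domain}

\subsection{Heegner divisors}
Let $\Omega_\Lambda$ be one of the two components of
$$
\{[z]\in\mathbf P(\Lambda\otimes\C);\ \langle z,z\rangle=0,\
\langle z,\bar z\rangle>0\}.
$$
The group $O^+(\Lambda)$ is its stabilizer in $O(\Lambda)$. For $\lambda^2<0$,
put $H_\lambda:=\Omega_\Lambda\cap\lambda^\perp$. Sums of such hyperplanes are
always taken over vectors modulo $\pm1$.

The discriminant divisor $\cD_\Lambda$ is the sum of the $H_d$ over all roots.
We write $\cD_\Lambda=\cD^+_\Lambda+\cD^-_\Lambda$, where $\cD^+_\Lambda$
collects the roots with $d/2\in\Lambda^\vee$. Note that $\cD^+_\Lambda=0$ if
$\delta=0$, and $\cD^-_\Lambda=0$ if $g=0$. We also need
$$
\cK_\Lambda:=\sum_{d\text{ special}}H_d,\qquad
\cR_\Lambda:=\sum_{\lambda\in R_\Lambda}H_\lambda,\qquad
\cH_\Lambda:=\sum_{\lambda\in\mathbf 1_\Lambda,\ \lambda^2=(r-10)/2<0}H_\lambda.
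$$
Lemma~\ref{lem:vectors} (1) gives
\begin{equation}\label{eq:H}
\cH_\Lambda-\cR_\Lambda=
\begin{cases}
\cK_\Lambda&(r=1,9),\\
\sum_{\mu\in\Lambda^\vee,\ \mu^2=-1}H_\mu&(M\cong\U(2)),\\
0&(\text{otherwise}).
\end{cases}
\end{equation}

Put $\Omega^0_\Lambda:=\Omega_\Lambda\setminus\cD_\Lambda$. Let
$\Omega^\times_\Lambda\supset\Omega^0_\Lambda$ be the set of points $[z]$ such
that any two non-proportional roots in $z^\perp$ are orthogonal. Its complement
is an analytic subset of codimension at least $2$, and $\cD_\Lambda$ has normal
crossings on $\Omega^\times_\Lambda$. We identify divisors on
$\Omega^\times_\Lambda$ with their closures in $\Omega_\Lambda$.

\subsection{The Koecher principle}
An automorphic form of weight $w$ is an invariant function on the affine cone
over $\Omega_\Lambda$ that is homogeneous of degree $-w$. In dimension at least
$3$, the Koecher principle implies that holomorphic forms of weight $0$ are
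constant and that those of negative weight vanish. The next lemma is a special
case of \cite[Cor.\,7.5]{Lo}, with the proof of \cite[Sect.\,2.2]{WW}.

\begin{lemma}\label{lem:Koecher}
Let $r\le9$. An $O^+(\Lambda)$-invariant meromorphic function $\varphi$ on
$\Omega_\Lambda$ with poles only along $\cK_\Lambda$ is constant.
\end{lemma}

\begin{proof}
Let $d'\ne\pm d$ be special roots. The vector $(d-d')/2$ lies in the even
lattice $\Lambda$, so $\langle d,d'\rangle\equiv2\bmod4$. Hence $\Z d+\Z d'$ is
not negative definite, and $H_d\cap H_{d'}=\emptyset$.

Suppose that $\varphi$ has a pole of order $n>0$ along $H_d$. Restrict
$\langle z,d\rangle^n\varphi$ to the cone over $H_d$. The result is a non-zero
automorphic form of weight $-n$ for the stabilizer of $d$. It is holomorphic,
because $H_d$ meets no other component of $\cK_\Lambda$. This is impossible, so
$\varphi$ is holomorphic and therefore constant.
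\end{proof}

\section{$2$-elementary $K3$ surfaces and theta characteristics}\label{sect:K3}

In Sections~\ref{sect:K3}--\ref{sect:thetanull}, $M$ is non-exceptional. Let
$(X,\iota)$ be of type $M$ and put $B:=X^\iota$. We identify $\Lambda$ with the
anti-invariant part of $H^2(X,\Z)=H_2(X,\Z)$. By adjunction,
$\cO_X(B)|_B\cong K_B$ and $B^2=2(g-k-1)=20-2r$. The curve $B$ has $2^{2g}$
theta characteristics. The assumption $r\le17$ is not used in this section.

\subsection{The theta characteristic of a characteristic vector}
Let $\lambda$ be characteristic. We claim that
\begin{equation}\label{eq:integral}
\lambda+[B]/2\in H^2(X,\Z).
\end{equation}
For $y\in H^2(X,\Z)$, put $y_-:=(y-\iota^*y)/2\in\Lambda^\vee$. Arnold's lemma
\cite{Ar} states that $\langle y,B\rangle\equiv\langle y,\iota^*y\rangle\bmod2$.
Since $\langle y,\iota^*y\rangle=y^2-2y_-^2$ and $y^2$ is even, we get
$$
\langle y,\lambda+[B]/2\rangle\equiv\langle y_-,\lambda\rangle-y_-^2\equiv0
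\mod\Z.
$$
As $H^2(X,\Z)$ is unimodular, this proves \eqref{eq:integral}.

Let $L_\lambda$ be the $C^\infty$ complex line bundle on $X$ with first Chern
class \eqref{eq:integral}. Choose a $C^\infty$ isomorphism
\begin{equation}\label{eq:norm}
L_\lambda\otimes\iota^*L_\lambda\cong\cO_X(B).
\end{equation}
On $B$ it becomes an isomorphism $(L_\lambda|_B)^{\otimes2}\cong K_B$. Declare a
nowhere vanishing local section of $L_\lambda|_B$ to be holomorphic if its
square is holomorphic. This makes $L_\lambda|_B$ a theta characteristic, which
we denote by $\kappa_\lambda$.

Two choices of \eqref{eq:norm} differ by a function $X\to\C^*$. Such a function
has a square root, because $X$ is simply connected. So $\kappa_\lambda$ does not
depend on the choice. The same construction works on the total space of a family
over a ball, so $\kappa_\lambda$ varies continuously in families.

\begin{proposition}\label{prop:dictionary}
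The map $\lambda\mapsto\kappa_\lambda$ induces a bijection from $S_\Lambda$ to
the set of theta characteristics of $B$. Moreover, there is a canonical
symplectic isomorphism $H_1(B,\mathbf F_2)\cong V_\Lambda$.
\end{proposition}

\begin{proof}
A loop $a$ in $B$ bounds a map $D$ from a disc to $X$. The discs $D$ and
$\iota D$ glue to a map from a sphere. Its class $\hat a:=[D-\iota D]$ lies in
$\Lambda$. Changing $D$ changes $\hat a$ by an element of
$(1-\iota^*)H^2(X,\Z)\subset2\Lambda^\vee$, so $\hat a$ is well defined in
$V_\Lambda$.

\emph{(Step 1)} Let $a,b$ be simple closed curves in $B$ that meet
transversally. We show that
\begin{equation}\label{eq:intersection}
\langle\hat a,\hat b\rangle\equiv\#(a\cap b)\mod2.
\end{equation}
Identify a neighborhood of $B$ with a disc bundle in the normal bundle, so that
$\iota$ acts by $-1$. Take a nowhere vanishing normal field $v$ along $a\cup b$.
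Let the disc of $a$ leave $B$ in the direction $v$, and the disc of $b$ in the
direction $iv$. Near a point of $a\cap b$, the two spheres then look like
$\mathbf R^2$ and $i\mathbf R^2$ in $\C^2$. Put the remaining parts of the discs
in general position. Then $\iota$ interchanges the other intersections of the
spheres in pairs, and \eqref{eq:intersection} follows.

Choose simple closed curves $a_1,\dots,a_{2g}$ that form a symplectic basis of
$H_1(B,\Z)$. By \eqref{eq:intersection} and the equality $\dim V_\Lambda=2g$,
the classes $\hat a_i$ form a symplectic basis of $V_\Lambda$.

\emph{(Step 2)} Let $x\in\Lambda$ and $Q:=L_{\lambda+x}\otimes L_\lambda^{-1}$.
From \eqref{eq:norm} we get a trivialization $\beta$ of $Q\otimes\iota^*Q$. The
$2$-torsion bundle $\kappa_{\lambda+x}\otimes\kappa_\lambda^{-1}$ corresponds to
the double cover $\{u\in Q|_B;\ \beta(u,u)=1\}$ of $B$.

Let $a$ and $D$ be as above. Take a nowhere vanishing section $u$ of $Q$ along
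$D$, and define a section $u'$ along $\iota D$ by $\beta(u,u')=1$. On $a$ we have
$u=\beta(u,u)u'$. So the winding number of $\beta(u,u)$ along $a$ is, up to sign,
the degree $\langle x,\hat a\rangle$ of $Q$ on the sphere. Therefore the
monodromy of the double cover along $a$ is $(-1)^{\langle x,\hat a\rangle}$.

Since this holds for every $x$, the map $a\mapsto\hat a$ induces a homomorphism
$H_1(B,\mathbf F_2)\to V_\Lambda$. It is a symplectic isomorphism by Step 1.
It follows that $\kappa_{\lambda+x}\cong\kappa_\lambda$ if and only if
$x\in2\Lambda^\vee$. Since $\#S_\Lambda=2^{2g}$, we obtain the bijection.
\end{proof}

\subsection{Sections and parity}

\begin{proposition}\label{prop:RR}
If a characteristic vector $\lambda$ is of Hodge type $(1,1)$, then
$$
h^0(\kappa_\lambda)-\Bigl(\frac{\lambda^2}{2}+\frac{18-r}{4}\Bigr)
\in2\Z_{\ge0}.
$$
\end{proposition}

\begin{proof}
Now $L:=L_\lambda$ and the isomorphism \eqref{eq:norm} can be taken holomorphic,
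and then $\kappa_\lambda=L|_B$. By the Riemann--Roch theorem,
$$
\chi(L)=2+\frac12\Bigl(\lambda^2+\frac{B^2}4\Bigr)
=\frac{\lambda^2}2+\frac{18-r}4.
$$
For an invariant K\"ahler class $\omega$ we have
$\langle L,\omega\rangle=\langle B,\omega\rangle/2>0$. Hence $L^{-1}$ and
$\iota^*L^{-1}$ have no sections, and $h^2(L)=0$.

Let $b$ be a section of $L\otimes\iota^*L$ with divisor $B$. The sequence
$0\to\iota^*L^{-1}\to L\to\kappa_\lambda\to0$ yields the exact sequence
$$
0\to H^0(L)\to H^0(\kappa_\lambda)\to H^1(\iota^*L^{-1})
\xrightarrow{\ b\ }H^1(L).
$$
The last two spaces have the same dimension by Serre duality. If $n$ denotes the
rank of the last map, then
$$
h^0(\kappa_\lambda)=h^0(L)+h^1(L)-n=\chi(L)+2h^1(L)-n\ge\chi(L).
$$

It remains to see that $n$ is even. Let $\sigma\ne0$ be a holomorphic $2$-form on
$X$. By Serre duality, $n$ is the rank of the bilinear form
$$
W(u,v):=\int_X\sigma\wedge b\,(u\wedge\iota^*v),\qquad
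u,v\in H^{0,1}(X,L^{-1}).
$$
Exchanging the two factors lifts $\iota$ to $L\otimes\iota^*L$, and this lift is
the identity over $B$. The section $\iota^*b$ is a constant multiple of $b$.
Since $b$ vanishes to first order along $B$ and $\iota$ acts by $-1$ on the normal
bundle, $\iota^*b=-b$. We also have $\iota^*\sigma=-\sigma$. Pulling the
integrand back by $\iota$, we obtain
$$
W(u,v)=\int_X\sigma\wedge b\,(\iota^*u\wedge v)=-W(v,u).
$$
Thus $W$ is alternating, and its rank is even.
\end{proof}

\section{Theta constants and the Torelli map}\label{sect:Torelli}

\subsection{Theta constants}
Let $\cA_g(2)$ be the Siegel modular variety of level $2$. We denote Satake
compactifications by an asterisk, and the Hodge bundle by $\cF$. The following
facts are classical \cite{Ig}, \cite{Fay}.
\begin{itemize}
\item[(T1)] The forms $\theta_m^4$, for the $2^{g-1}(2^g+1)$ even characteristics
$m$, are sections of the line bundle $\cF^{2}$ on $\cA_g(2)^*$ without common
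zeros. The group ${\rm Sp}_{2g}(\mathbf F_2)$ permutes the $\theta_m^8$.
\item[(T2)] At least $2^{2g-2}$ of the $\theta_m^4$ vanish at each boundary
point. Indeed, the Siegel operator kills $\theta_m$ for $m=(m',m'')$ with
$m'_g=1/2$.
\item[(T3)] For $g\ge1$, at least two even theta constants are non-zero at each
point of $\cA_g(2)$. This follows from (T1) and Riemann's relation
$2^g\theta_m^4=\sum_{n\text{ even}}\pm\theta_n^4$.
\item[(T4)] A level $2$ structure on a smooth curve matches the characteristics
$m$ with the theta characteristics $\kappa$, continuously in families. The parity
of $m$ is that of $h^0(\kappa)$, and $\theta_m$ vanishes at the period of the
curve if and only if $h^0(\kappa)>0$.
\end{itemize}
The next lemma is also known \cite{Te}, \cite{Ts}. We recall the short argument.

\begin{lemma}\label{lem:double}
Let $Z(t)$ be the period matrix of a holomorphic family of connected smooth
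curves, and let $m$ be even. Then the differential of $\theta_m(Z(t))$ vanishes
at every zero of this function.
\end{lemma}

\begin{proof}
Let $C$ be the curve at such a zero, with normalized differentials
$\omega_1,\dots,\omega_g$ and theta function $\theta_m(\zeta)$, $\zeta\in\C^g$.
The theta characteristic $\kappa$ attached to $m$ has $h^0(\kappa)\ge2$. Hence
$h^0(\kappa(p-p'))>0$, that is, $\theta_m(\int_{p'}^p\omega)=0$, for all
$p,p'\in C$. The term of second order as $p\to p'$ gives
$$
\sum_{i,j}\partial_i\partial_j\theta_m(0)\,\omega_i\omega_j=0
\quad\text{in }H^0(K_C^2).
$$
By the heat equation, the differential in question is a constant multiple of
$\sum\partial_i\partial_j\theta_m(0)\,dZ_{ij}$. By Rauch's formula, $dZ_{ij}$ is,
up to a universal constant, the pairing of the Kodaira--Spencer class with
$\omega_i\omega_j$. So the differential is zero.
\end{proof}

\subsection{The Torelli map of level $2$}
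A \emph{marking} of $(X,\iota)$ is an isometry $H^2(X,\Z)\to\mathbb L_{K3}$ that
maps the invariant lattice to $M$. Each point of $\Omega^0_\Lambda$ has a
neighborhood carrying a marked family whose period map is the inclusion. Fix a
symplectic basis of $V_\Lambda$. Proposition~\ref{prop:dictionary} then puts a
level $2$ structure on the fixed curves of such a family, and labels their theta
characteristics by $S_\Lambda$.

These data depend only on the period. By continuity it suffices to check this at
a very general period, where the Picard lattice is $M$. There, by the Torelli
theorem, two marked pairs are related by an isomorphism that respects the
markings up to sign and reflections in roots of $M$. These act trivially on
$\Lambda^\vee/2\Lambda^\vee$.

We thus obtain a locally liftable holomorphic map
$\widetilde J_M\colon\Omega^0_\Lambda\to\cA_g(2)$ over $J_M$. Since
$\cD_\Lambda$ has normal crossings on $\Omega^\times_\Lambda$, Borel's extension
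theorem \cite{Bo} gives a holomorphic extension
$$
\widetilde J_M\colon\Omega^\times_\Lambda\to\cA_g(2)^*.
$$
(To avoid torsion, apply the theorem at level $4$ on a local Kummer covering.)
We write $J_M$ also for the induced map $\Omega^\times_\Lambda\to\cA_g^*$.

As $\Omega^0_\Lambda$ is connected, (T4) assigns a fixed characteristic $m(s)$ to
each $s\in S_\Lambda$. We call $s$ \emph{even} if $m(s)$ is even, and then set
$$
\Theta_s:=\widetilde J_M^*\theta_{m(s)}^8
\in H^0(\Omega^\times_\Lambda,\widetilde J_M^*\cF^4).
$$
By (T1), $\Theta_s$ is the square of a section. Every $\gamma\in O^+(\Lambda)$ is
induced by a change of marking. Hence $\gamma$ preserves parity on $S_\Lambda$,
and
\begin{equation}\label{eq:equivariance}
\Theta_{\gamma s}(\gamma z)=0\iff\Theta_s(z)=0
\qquad(z\in\Omega^\times_\Lambda).
\end{equation}

\subsection{Restriction to the discriminant divisor}

\begin{theorem}[{\cite[Ths.\,2.3, 2.5]{Y13}}]\label{thm:restriction}
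For a root $d\in\Lambda$, the lattice $M_d:=(\Lambda\cap d^\perp)^\perp$ is a
type, and $J_M=J_{M_d}$ on a dense open subset of
$H_d=\Omega_{\Lambda\cap d^\perp}$. If $d/2\notin\Lambda^\vee$, then the fixed
curves of type $M_d$ have total genus $g-1$, and this subset is mapped into the
boundary stratum $\cA_{g-1}\subset\cA_g^*$.
\end{theorem}

\begin{lemma}\label{lem:restriction}
Let $\Lambda'=\Lambda\oplus\Z d$ be as in Lemma~\ref{lem:enlarge}, and identify
$\Omega_\Lambda$ with $H_d\subset\Omega_{\Lambda'}$. Then
$\Omega^\times_\Lambda\subset\Omega^\times_{\Lambda'}$. The sections $\Theta'_s$
attached to $\Lambda'$ restrict to the sections attached to $\Lambda$, in some
order.
\end{lemma}

\begin{proof}
Let $[z]\in\Omega_\Lambda$. Since $\Lambda\cap z^\perp$ is negative definite, a
root of $\Lambda'$ in $z^\perp$ either equals $\pm d$ or lies in $\Lambda$. This
gives the inclusion. By Theorem~\ref{thm:restriction}, $\widetilde J_M$ and the
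restriction of $\widetilde J_{M'}$ lift the same map to $\cA_g^*$. By the identity
theorem, they differ by one element of the finite group
${\rm Sp}_{2g}(\mathbf F_2)$. Now use (T1).
\end{proof}

\section{The locus of vanishing theta-null}\label{sect:thetanull}

Put $\epsilon:=1$ if $(r,\delta)=(2,0)$ or $(10,0)$, and $\epsilon:=0$ otherwise.
Set
$$
N:=2^{g-1}(2^g+1)-\epsilon,\qquad\nu:=2^{2g-1}-2\epsilon.
$$
Let $S^+_\Lambda$ be the set of non-zero even elements of $S_\Lambda$, and define
$$
P_\Lambda:=\prod_{s\in S^+_\Lambda}\Theta_s.
$$

\subsection{Non-vanishing}

\begin{proposition}\label{prop:nonvanishing}
The following hold.
\begin{itemize}
\item[(1)] If $\epsilon=0$, then $P_\Lambda=J_M^*\chi_g^8$. If $\epsilon=1$, then
$0\in S_\Lambda$ is even, $\Theta_0\equiv0$, and $P_\Lambda=J_M^*\Upsilon_g$. In
both cases $\#S^+_\Lambda=N$.
\item[(2)] If $g\ge2$, then $O^+(\Lambda)$ is transitive on $S^+_\Lambda$.
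\item[(3)] $P_\Lambda$ is not identically zero.
\end{itemize}
\end{proposition}

\begin{proof}
(1) If $\delta=1$, then $0\notin S_\Lambda$ and there is nothing to prove. If
$\delta=0$, then Proposition~\ref{prop:RR} applies to $\lambda=0$ at every point
of $\Omega^0_\Lambda$. It shows that $r\in\{2,6,10,14\}$, that $\kappa_0$ is odd
for $r=6,14$, and that $\kappa_0$ is even and effective for $r=2,10$. In the
latter case $\Theta_0\equiv0$, so only the summand of $\Upsilon_g$ that omits
$\theta_{m(0)}^8$ survives.

(2) For $g\ge2$, the set $S_\Lambda\setminus\{0\}$ has both even and odd elements.
Parity is invariant, and there are at most two orbits by Lemma~\ref{lem:orbits}.

(3) For $g\le1$, even theta constants have no zeros on $\cA_g(2)$. Let $g\ge2$. If
one factor of $P_\Lambda$ were identically zero, then so would all the others be,
by (2) and \eqref{eq:equivariance}. At most one even theta constant would then be
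non-zero, contrary to (T3).
\end{proof}

\subsection{A lower bound for the divisor}

\begin{proposition}\label{prop:bound}
$\dv(P_\Lambda)\ge\nu\,\cD^-_\Lambda+2^{k+4}\,\cR_\Lambda$.
\end{proposition}

\begin{proof}
\emph{(Step 1)} Let $H_d$ be a component of $\cD^-_\Lambda$. By
Theorem~\ref{thm:restriction}, $\widetilde J_M$ maps the connected manifold
$H_d\cap\Omega^\times_\Lambda$ into the boundary. By (T2), at least
$2^{2g-2}-\epsilon$ factors of $P_\Lambda$ vanish on it (cf.\
\cite[Sect.\,4]{Y13}). Each factor is a square, so
\begin{equation}\label{eq:boundD}
\dv(P_\Lambda)\ge\nu\,\cD^-_\Lambda.
\end{equation}
This settles the case $r\ge9$. For $r\le8$ we use induction on $k$.

\emph{(Step 2)} Let $k=0$, so that the fixed curves are connected. Let
$\lambda\in R_\Lambda$, and let $s$ be its class in $S_\Lambda$. Then $s\ne0$,
since $\lambda$ is primitive. By Lemma~\ref{lem:vectors} (2), $H_\lambda$ is not a
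component of $\cD_\Lambda$. At every point of $H_\lambda\cap\Omega^0_\Lambda$,
Proposition~\ref{prop:RR} gives $h^0(\kappa_\lambda)\in2+2\Z_{\ge0}$. Hence
$s\in S^+_\Lambda$, and Lemma~\ref{lem:double} shows that
\begin{equation}\label{eq:base}
\dv(\Theta_s)\ge16\,H_\lambda.
\end{equation}
Together with \eqref{eq:boundD}, this proves the assertion for $k=0$.

\emph{(Step 3)} Let $k\ge1$ and $M\not\cong\U$, and take
$\Lambda'=\Lambda\oplus\Z d$ as in Lemma~\ref{lem:enlarge}. Both lattices have
$\epsilon=0$. By Lemma~\ref{lem:restriction}, the non-zero section $P_\Lambda$ is
the restriction of $P_{\Lambda'}$. By induction,
$$
\dv(P_{\Lambda'})\ge\nu\,\cD^-_{\Lambda'}+2^{k+3}\,\cR_{\Lambda'}.
$$
Each component of $\cD^-_\Lambda$ is cut out on $\Omega_\Lambda$ by a component of
$\cD^-_{\Lambda'}$. Each component $H_\lambda$ of $\cR_\Lambda$ is cut out by two
distinct components of $\cR_{\Lambda'}$, namely $H_{\lambda+d/2}$ and
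$H_{\lambda-d/2}$. So the assertion follows by restriction.

\emph{(Step 4)} Let $M\cong\U$, so that $k=1$. We apply the argument of Step 3 to
one theta constant at a time. Let $\lambda\in R_\Lambda$. As in Step 2,
$H_\lambda$ is not a component of $\cD_\Lambda$, and the class of $\lambda$ lies
in $S^+_\Lambda$. The vectors $\lambda\pm d/2$ have the same class
$s\in S_{\Lambda'}$, and \eqref{eq:base} for $\Lambda'$ gives
$$
\dv(\Theta'_s)\ge16\,(H_{\lambda+d/2}+H_{\lambda-d/2}).
$$
By Proposition~\ref{prop:nonvanishing} (2), some $\gamma\in O^+(\Lambda)$ moves
the class of $\lambda$. Extend it to $\Lambda'$ by $\gamma(d)=d$, so that
$\gamma s\ne s$. If $\Theta'_s$ vanished identically on $H_d$, then so would
$\Theta'_{\gamma s}$, by \eqref{eq:equivariance}. But only one of the restricted
sections vanishes identically, by Lemma~\ref{lem:restriction} and
Proposition~\ref{prop:nonvanishing}. Hence $\Theta'_s$ restricts to a factor of
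$P_\Lambda$, and this factor has order at least $2^5$ along $H_\lambda$. With
\eqref{eq:boundD}, the proof is complete.
\end{proof}

For the exceptional type we put $P_\Lambda:=1$ and regard $J_M^*\cF$ as trivial.
Here $g=\epsilon=1$, $N=2$, $\nu=0$ and $\cR_\Lambda=0$, so
Proposition~\ref{prop:bound} remains true.

\section{The structure of $\tau_M$}\label{sect:structure}

\subsection{The automorphic property}
Let $\mathcal L$ be the tautological line bundle on $\Omega_\Lambda$. A section of
$\mathcal L^{w}\otimes J_M^*\cF^{w'}$ on $\Omega^\times_\Lambda$ is said to have
weight $(w,w')$. Its Petersson norm is a function on $\Omega^0_\Lambda$. The
analytic input is the following theorem.

\begin{theorem}[{\cite[Main Th.]{Y04}}]\label{thm:automorphy}
Let $r\le17$. For every sufficiently divisible integer $\ell>0$ there is an
automorphic form $\Phi_M$ of weight $(\ell(r-6),4\ell)$ such that
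$$
\tau_M=\|\Phi_M\|^{-1/2\ell},\qquad\dv(\Phi_M)=\ell\,\cD_\Lambda.
$$
\end{theorem}

\subsection{Borcherds products}
Let $F=\sum c_\xi(n)q^n\e_\xi$ be an $O(\Lambda)$-invariant weakly holomorphic
form of type $\rho_\Lambda$ and weight $1-(20-r)/2$, with integral coefficients.
By \cite[Th.\,13.3]{B98}, $\Psi_\Lambda(\cdot,F)$ is a meromorphic automorphic
form for $O^+(\Lambda)$ with a unitary character. Its weight and divisor are
$$
c_0(0)/2\qquad\text{and}\qquad
\sum_{\lambda\in\Lambda^\vee,\ \lambda^2<0}
c_{\lambda+\Lambda}(\lambda^2/2)\,H_\lambda.
$$
We extend both expressions linearly to forms with rational coefficients. Put
$G_\Lambda:=2^{g-1}F_\Lambda$ if $\epsilon=0$, and
$G_\Lambda:=2^{g-1}F_\Lambda+f_\Lambda$ if $\epsilon=1$. The next computation is
the same as in \cite[Sects.\,8, 9]{MY}.

\begin{lemma}\label{lem:Borcherds}
The lift of $G_\Lambda$ has weight $N(r-6)$ and divisor
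$$
N\,\cD_\Lambda-\nu\,\cD^-_\Lambda-2^{k+4}\,\cR_\Lambda-c\,\cK_\Lambda,
$$
where $c=2^7$ if $r=1$, $c=2^{k+4}$ if $r=9$, and $c=0$ otherwise.
\end{lemma}

\begin{proof}
Let $\mathbf v_j$ be the sum of the $\e_\xi$ with $\xi^2\equiv j/2\bmod2$. By
\cite[Th.\,7.7, Eq.\,(7.9)]{Y13}, up to positive powers of $q$,
\begin{align*}
F_\Lambda\equiv{}&\{q^{-1}+2(r-6)\}\,\e_0+2^{g+1}(r-6)\,\mathbf v_0
+2^gq^{-1/4}\,\mathbf v_3\\
&-2^{r-6}q^{(r-10)/4}\{1+(r+6)q^2\}\,\e_{\mathbf 1_\Lambda}.
\end{align*}
Note that $(g-1)+(r-6)=k+4$. Hence the lift of $2^{g-1}F_\Lambda$ has divisor
$$
2^{g-1}\cD^-_\Lambda+(N+\epsilon)\,\cD^+_\Lambda-2^{k+4}\,\cH_\Lambda,
$$
with the additional term $-7\cdot2^4\,\cK_\Lambda$ if $r=1$. Its weight is
$(N+\epsilon)(r-6)-w$, where $w$ comes from the second line of the expansion:
$$
w=0\quad(\epsilon=0),\qquad
w=2^{g+2}\quad(\epsilon=1,\ r=10),\qquad
w=2^{g-3}\quad(\epsilon=1,\ r=2).
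$$
Since $N-\nu=2^{g-1}+\epsilon$, the case $\epsilon=0$ follows from \eqref{eq:H}.

Let $\epsilon=1$, so that $\cD^+_\Lambda=0$. We have
$E_4/\eta^{24}=q^{-1}+264+O(q)$ and $h=q^{-1}+8+O(q)$. For $M\cong\U(2)$, the form
$f_\Lambda$ therefore has $c_0(0)=136$ and polar part
$q^{-1}\e_0+16q^{-1/2}\mathbf v_2$. So the lift of $f_\Lambda$ has the following
weight and divisor.
$$
\begin{array}{l|l|l}
&\text{weight}&\text{divisor}\\ \hline
r=10&2^{g+2}-4&\cD_\Lambda\\
M\cong\U\ (g=10)&132&\cD_\Lambda\\
M\cong\U(2)\ (g=9,\ k=0)&68&
\cD_\Lambda+16\sum_{\mu\in\Lambda^\vee,\ \mu^2=-1}H_\mu
\end{array}
$$
In each row the weight is $w-(r-6)$, and by \eqref{eq:H} the divisor is
$\cD_\Lambda+2^{k+4}(\cH_\Lambda-\cR_\Lambda)$. Adding the two contributions gives
the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $r\ge18$, formula (1) is contained in \cite[Th.\,0.1]{Y13}, which asserts it
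for $r>10$. Let $r\le17$. Take $\ell$ sufficiently divisible and put
$$
\varphi:=\Psi_\Lambda(\cdot,\ell G_\Lambda)\otimes P_\Lambda^{\ell}\,/\,\Phi_M^{N}.
$$
By Proposition~\ref{prop:nonvanishing} and Lemma~\ref{lem:Borcherds}, the
numerator is non-zero and has the same weight $(\ell N(r-6),4\ell N)$ as the
denominator. So $\varphi$ is a non-zero meromorphic function on
$\Omega^\times_\Lambda$, and hence on $\Omega_\Lambda$. Its divisor is
\begin{equation}\label{eq:final}
\dv(\varphi)=\ell\,\{\dv(P_\Lambda)-\nu\,\cD^-_\Lambda-2^{k+4}\,\cR_\Lambda
-c\,\cK_\Lambda\}.
\end{equation}
By Proposition~\ref{prop:bound}, $\varphi$ is holomorphic, except possibly along
$\cK_\Lambda$ when $r=1$ or $9$.

Taking Petersson norms, we get
\begin{equation}\label{eq:norms}
|\varphi|^{1/\ell}
=\|\Psi_\Lambda(\cdot,G_\Lambda)\|\cdot\|P_\Lambda\|\cdot\tau_M^{2N}.
\end{equation}
The right-hand side is $O^+(\Lambda)$-invariant, so $\varphi$ transforms by a
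character of $O^+(\Lambda)$. This character has finite order, because an
arithmetic subgroup of $O(2,n)$ with $n\ge3$ has finite abelianization \cite{Ka}.
Thus a power of $\varphi$ is invariant. By the Koecher principle, or by
Lemma~\ref{lem:Koecher} when $r=1$ or $9$, the function $\varphi$ is a non-zero
constant.

Finally, $2N=2^g(2^g+1)$ if $\epsilon=0$, and $2N=(2^g-1)(2^g+2)$ if $\epsilon=1$.
By Proposition~\ref{prop:nonvanishing} (1), equation \eqref{eq:norms} is the
required formula, with $C_M=|\varphi|^{-1/\ell}$. \qed

\medskip
Since \eqref{eq:final} is zero, we also recover the description of the theta-null
locus given in \cite[Sect.\,9.5]{MY}.

\begin{corollary}\label{cor:divisor}
Let $M$ be non-exceptional with $r\le17$. Then
$$
\dv(P_\Lambda)=\nu\,\cD^-_\Lambda+2^{k+4}\,\cR_\Lambda+c\,\cK_\Lambda.
$$
In particular, $X^\iota$ has an effective even theta characteristic
$\kappa_\lambda$ with $\lambda\notin2\Lambda^\vee$ if and only if the period of
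$(X,\iota)$ lies on $\cR_\Lambda$.
\end{corollary}

\end{document}
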